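\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The first Grushin eigenvalue on arbitrary domains of prescribed volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the first Dirichlet eigenvalue of the Grushin operator $\Delta_{x_1}+|x_1|^{2s}\Delta_{x_2}$ among all open subsets of $\R^{d_1+d_2}$ of given volume. For every $s>0$ and in every dimension, we prove that the minimum is attained by a bounded domain whose sections in the variable $x_2$ are concentric balls, and that the section over $x_1=0$ is never the largest one. In particular, no cartesian product is optimal. For all sufficiently large $s$, we prove that every optimal domain is also radial in $x_1$ and is not convex, and that in the plane the optimal domain is unique up to translations in $x_2$.
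\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d_1,d_2\geq1$ and $d=d_1+d_2$, and write the points of $\R^d$ as $x=(x_1,x_2)\in\R^{d_1}\times\R^{d_2}$. This paper concerns the Grushin operator
\[
\Delta_G:=\Delta_{x_1}+|x_1|^{2s}\Delta_{x_2},\qquad s>0,
\]
which degenerates on $\Sigma:=\{x_1=0\}$. It is homogeneous of degree two under the dilations $\delta_t(x):=(tx_1,t^{1+s}x_2)$, which multiply volumes by $t^Q$, where
\[
Q:=d_1+(1+s)d_2.
\]

The operator goes back to Baouendi \cite{Ba67} and Grushin \cite{Gr70}. Its regularity theory is due to Franchi and Lanconelli \cite{FrLa83} and to Franchi, Guti\'errez and Wheeden \cite{FrGuWh94}. The associated isoperimetric problem was solved in the plane by Monti and Morbidelli \cite{MoMo04} and studied in higher dimension by Franceschi and Monti \cite{FrMo16}. For extremals of Sobolev and Gagliardo--Nirenberg inequalities we refer to Monti \cite{Mo06} and Esfahani \cite{Es26}, and for Faber--Krahn inequalities with a weighted volume to Frank and Helffer \cite{FrHe26}.

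Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta_G$ in $\Omega$. Given $V>0$, we study the Faber--Krahn problem
\begin{equation}\label{pb}
\min\big\{\lambda_1(\Omega):\ \Omega\subseteq\R^d\text{ open},\ |\Omega|=V\big\}.
\end{equation}
For integer $s$, Lamberti, Luzzini and Musolino \cite{LaLuMu21} derived the overdetermined condition satisfied by regular critical domains. The closest earlier work is that of Luzzini, Provenzano and Stubbe \cite{LuPrSt24}. They restrict \eqref{pb} to the class $\mathcal A(V)$ of products $\Omega_1\times\Omega_2$ of bounded domains $\Omega_i\subseteq\R^{d_i}$ with $|\Omega_1||\Omega_2|=V$. Their main theorem says that in this class there is exactly one minimizer up to translations in $x_2$, and that it is a product of two balls, the first centered at the origin. We know of no result on the symmetry or uniqueness of solutions of the unrestricted problem, nor of a proof in the literature that they exist.

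Here we remove the product assumption. For all $s,d_1,d_2$ we show that \eqref{pb} is solved by a bounded domain (Theorem \ref{thm:ex}). Up to null sets and translations in $x_2$, every solution has the form $\{|x_2|<\ell(x_1)\}$ with
\[
\limsup_{x_1\to0}\ell(x_1)<\sup\ell
\]
(Theorem \ref{thm:shape}). Thus optimal domains are indented along $\Sigma$. This excludes Euclidean balls centered on $\Sigma$, the isoperimetric sets of \cite{MoMo04}, and the optimal product of \cite{LuPrSt24}. In particular, the minimum in \eqref{pb} is strictly smaller than the minimum over $\mathcal A(V)$.

Our main result is Theorem \ref{thm:main}. It states that for $s\geq s_0(d_1,d_2)$ every optimal domain is radial in both groups of variables and is not convex, and that \emph{for $d=2$ and $s\geq s_0$ the solution of \eqref{pb} is unique up to null sets and translations in $x_2$}. We do not prove uniqueness for small $s$ or for $d\geq3$, and we do not compute $s_0$.

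Because of the indentation, symmetry in $x_1$ cannot come from a Schwarz rearrangement in that variable. Instead we take two optimal eigenfunctions and exchange them on a nodal domain of their difference. Minimality then forces the difference to be almost a first eigenfunction of that nodal domain, with an error of order $1/Q$ (Lemma \ref{lem:exch}). We show that this is impossible if the nodal domain has small volume or, for large $s$, if it lies on one side of a hyperplane containing $\Sigma$. No regularity of the boundary is needed.

Several tools are borrowed. The proofs of continuity and nondegeneracy adapt ideas of Alt and Caffarelli \cite{AlCa81} and Bucur \cite{Bu12}. The reflection argument in Proposition \ref{prop:sym} is that of Lopes \cite{Lo96} and Mari\c{s} \cite{Ma09}. The level set estimates are in the spirit of Maz'ya \cite{Ma11}, and Lemma \ref{lem:slide} is a variant of the sliding method of Berestycki and Nirenberg \cite{BeNi91}. The last topological step is modeled on uniqueness proofs for semilinear equations in symmetric planar domains, see Damascelli, Grossi and Pacella \cite{DaGrPa99}.

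Section \ref{sec:pre} fixes the notation and recalls the results we quote. Section \ref{sec:min} contains the proofs, and Section \ref{sec:open} states what remains open.

\section{Preliminaries on the eigenvalue problem}\label{sec:pre}

We write $\|\cdot\|$ for the norm of $L^2(\R^d)$. Let $H$ be the Hilbert space of all $v\in L^2(\R^d)$ whose distributional gradient $\nabla_Gv:=(\nabla_{x_1}v,|x_1|^s\nabla_{x_2}v)$ is square integrable. Let $H(A)$ be the subspace of functions vanishing a.e.\ outside $A$. We set
\[
\E(v):=\int|\nabla_Gv|^2\,dx,\qquad \V(v):=|\{v\neq0\}|,\qquad \eps:=\frac2Q\in(0,1).
\]
For $\Omega$ open, $H^1_{G,0}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H$, and $\lambda_1(\Omega)$ is the infimum of $\E(v)/\|v\|^2$ over its nonzero elements.

By cutting off and mollifying first in $x_2$ and then in $x_1$, one sees that $C_c^\infty(\R^d)$ is dense in $H$, and that elements of $H$ with compact support in $\Omega$ belong to $H^1_{G,0}(\Omega)$. Hence $H$ is stable under composition with Lipschitz maps of one or more variables that vanish at the origin. Since $H\subseteq H^1_{\rm loc}(\R^d\setminus\Sigma)$, the usual rules of calculus hold a.e.

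Suppose that $v\in H$ is continuous with compact support and that $D$ is a union of components of $\{v>0\}$. Approximating by the functions $(v-t)_+\chi_D$, which have compact support in $D$, we get
\begin{equation}\label{restr}
v\chi_D\in H^1_{G,0}(D),\qquad \nabla_G(v\chi_D)=\chi_D\nabla_Gv.
\end{equation}

The natural constant for \eqref{pb} is the infimum of a dilation invariant quotient:
\begin{equation}\label{Lambda}
\Lambda:=\inf\left\{\frac{\E(v)\,\V(v)^{\eps}}{\|v\|^2}:\ v\in H,\ 0<\V(v)<\infty\right\}.
\end{equation}
The next lemma is standard.

\begin{lem}\label{lem:comp}
The restriction map $H\to L^2(A)$ is compact whenever $|A|<\infty$. Moreover, $\Lambda>0$.
\end{lem}
\begin{proof}
By scaling, $-\Delta_{x_1}+\sigma|x_1|^{2s}\geq c\,\sigma^{1/(1+s)}$ in $L^2(\R^{d_1})$ for some $c>0$ and all $\sigma>0$. Taking Fourier transforms,
\[
\E(v)\geq c\int\big(|\xi_1|^2+|\xi_2|^{2/(1+s)}\big)|\hat v|^2\,d\xi.
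\]
Let $P_R$ be the projection onto the frequencies at which this weight is at most $R^2$. Then $\|v-P_Rv\|^2\leq CR^{-2}\E(v)$, and $\chi_AP_R$ is a Hilbert--Schmidt operator of squared norm $CR^Q|A|$. Compactness follows. Choosing $A=\{v\neq0\}$ and $R$ such that this norm equals $1/2$, we obtain $\Lambda>0$.
\end{proof}

Let $\B(x,r)$ denote the balls of the control distance of $\nabla_G$. They generate the Euclidean topology, their projections on $\R^{d_1}$ have radius $r$, and $|\B(x,r)|$ is comparable to $r^d(|x_1|+r)^{sd_2}$. For these facts and for the following consequence of the Harnack inequality, see \cite{FrLa83,FrGuWh94}.

\begin{thm}[H\"older estimate]\label{thm:holder}
For $x$ in a compact set and $r\leq1$ there are uniform constants $C,\alpha>0$ such that every bounded weak solution of $\Delta_Gh=0$ in $\B(x,r)$ satisfies $\operatorname{osc}_{\B(x,\theta r)}h\leq C\theta^\alpha\|h\|_\infty$ for all $\theta\in(0,1)$.
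\end{thm}

Away from $\Sigma$ the operator is elliptic with analytic coefficients, so solutions of $-\Delta_Gu=\Lambda u$ are real analytic there. We also need the following classical result, whose equality case is due to Brothers and Ziemer \cite{BrZi88}.

\begin{thm}[P\'olya--Szeg\H{o} inequality]\label{thm:PS}
Let $0\leq f\in H^1(\R^m)$ and let $f^*$ be its symmetric decreasing rearrangement. Then $\int|\nabla f^*|^2\leq\int|\nabla f|^2$. If equality holds, $f$ has compact support and $\nabla f^*\neq0$ a.e.\ in $\{f^*>0\}$, then $f$ is a translate of $f^*$.
\end{thm}

For $0\leq v\in H$ we put $v^\sharp(x_1,\cdot):=v(x_1,\cdot)^*$. Rearrangement is a contraction in $L^2(\R^{d_2})$, so difference quotients give $\|\nabla_{x_1}v^\sharp\|\leq\|\nabla_{x_1}v\|$. Together with Theorem \ref{thm:PS} on the sections, this yields $v^\sharp\in H$ and $\E(v^\sharp)\leq\E(v)$.

\section{The eigenvalue problem in arbitrary domains}\label{sec:min}

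We call $u\in H$ an \emph{extremal} if
\[
u\geq0,\qquad \|u\|=\V(u)=1,\qquad \E(u)=\Lambda.
\]
We shall work with the form
\[
q(v,\psi):=\int\big(\nabla_Gv\cdot\nabla_G\psi-\Lambda v\psi\big)\,dx,\qquad q(v):=q(v,v).
\]
By \eqref{Lambda},
\begin{equation}\label{FK}
q(v)\geq\Lambda\big(\V(v)^{-\eps}-1\big)\|v\|^2\qquad\text{if }0<\V(v)<\infty.
\end{equation}
Let $u$ be an extremal and $\Omega=\{u>0\}$. Then $q\geq0$ on $H(\Omega)$ and $q(u)=0$. Therefore
\begin{equation}\label{EL}
q(u,\psi)=0\qquad\forall\psi\in H(\Omega).
\end{equation}
Testing with $\psi\min\{u/t,1\}$, where $0\leq\psi\in C_c^\infty(\R^d)$, and letting $t\to0$, we also get
\begin{equation}\label{sub}
-\Delta_Gu\leq\Lambda u\qquad\text{weakly in }\R^d.
\end{equation}

\subsection{Existence of a minimum}

\begin{prop}\label{prop:ex}
There exists an extremal.
\end{prop}
\begin{proof}
After taking absolute values, dilating and rearranging, we have a minimizing sequence for \eqref{Lambda} with $v_n=v_n^\sharp$ and $\|v_n\|=\V(v_n)=1$. Set
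\[
f_n(x_1):=\|v_n(x_1,\cdot)\|_{L^2(\R^{d_2})},\qquad a_n(x_1):=|\{v_n(x_1,\cdot)>0\}|.
\]
The sequence $f_n$ is bounded in $H^1(\R^{d_1})$, hence in $L^p$ for some $p>2$. Since $|\{a_n>K\}|\leq1/K$, H\"older's inequality and the Euclidean Faber--Krahn inequality on the sections give, respectively,
\[
\int_{\{a_n>K\}}f_n^2\,dx_1\leq CK^{\frac2p-1},\qquad
\int_{\{a_n\leq K,\ |x_1|>R\}}f_n^2\,dx_1\leq CK^{\frac2{d_2}}R^{-2s}.
\]
Where $a_n\leq K$, the function $v_n(x_1,\cdot)$ vanishes outside the centered ball of volume $K$. Choosing first $K$ and then $R$ large, we see that $v_n^2$ is tight. By Lemma \ref{lem:comp}, a subsequence converges in $L^2(\R^d)$, a.e., and weakly in $H$. The limit $u\geq0$ satisfies $\|u\|=1$, $\V(u)\leq1$ and $\E(u)\leq\Lambda$. By \eqref{Lambda}, both inequalities are equalities.
\end{proof}

\begin{prop}\label{prop:cont}
Every extremal $u$ is bounded and has a representative that is continuous in $\R^d$.
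\end{prop}
\begin{proof}
Let $m(t):=|\{u>t\}|$ and $I(t):=\int(u-t)_+$. By \eqref{EL}, $q((u-t)_+)=\Lambda tI(t)$. Suppose that $I(t)>0$ for all $t$. For large $t$ we have $m(t)^{-\eps}\geq2$, so \eqref{FK} and the Cauchy--Schwarz inequality give $I\leq2t\,m^{1+\eps}$. Since $I'=-m$, it follows that $(I^{\eps/(1+\eps)})'\leq-c\,t^{-1/(1+\eps)}$ for large $t$. This contradicts $I>0$. Hence $M:=\|u\|_\infty$ is finite.

Let $\B=\B(x,r)$, with $x$ in a compact set and $r<1$, and let $h$ minimize $\E$ in $u+H(\B)$. Then $\Delta_Gh=0$ in $\B$, and $0\leq h\leq M$ by truncation. Since $\V(h)\leq1+|\B|$ and $\|h\|^2\geq1-M^2|\B|$, \eqref{Lambda} gives
\[
\E(u-h)=\Lambda-\E(h)\leq C|\B|.
\]
The Poincar\'e inequality in the variable $x_1$ yields $\|u-h\|^2\leq Cr^2|\B|$. By Theorem \ref{thm:holder}, the mean oscillation of $u$ on $\B(x,\theta r)$ is at most $C\theta^\alpha+C\theta^{-Q/2}r$. With $\theta=r^{1/Q}$, this is bounded by a constant times a positive power of the radius $\theta r$. Summing over dyadic radii, we conclude that the averages of $u$ on $\B(x,r)$ converge locally uniformly as $r\to0$. Their limit is the continuous representative.
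\end{proof}

From now on extremals are continuous, so that $\Omega=\{u>0\}$ is open. A bounded function $f$ on $\Omega$ is called \emph{admissible} if $uf$, extended by zero, belongs to $H$. Lipschitz functions of finitely many admissible functions are admissible, because $(a,b)\mapsto a\Theta(b/a)$ is Lipschitz on each cone $\{|b|\leq Ca\}$ when $\Theta$ is Lipschitz. In particular, products of admissible functions are admissible. Testing \eqref{EL} with $uf_1f_2$ gives the ground state representation
\begin{equation}\label{GS}
q(uf_1,uf_2)=\int_\Omega u^2\,\nabla_Gf_1\cdot\nabla_Gf_2\,dx
\end{equation}
for admissible $f_1,f_2$. Thus $q(uf)=q(u(1-f))$. From \eqref{FK} and $(1-a)^{-\eps}-1\geq\eps a$ we deduce
\begin{equation}\label{cap}
q(uf)\geq\frac{\Lambda\eps}{4}\,|\{x\in\Omega:f(x)=1\}|\qquad\text{if $f$ is admissible and }\|uf\|\leq\tfrac12.
\end{equation}
The next lemma says that $u$ vanishes wherever it is small enough. We record the constants because we shall later let $s\to+\infty$.

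\begin{lem}\label{lem:van}
Let $u$ be an extremal and let $\rho$ be locally Lipschitz in $\R^d$ with $|\nabla_G\rho|\leq1$. Let $\kappa>0$ and $\beta\in(0,1]$ be such that $\E(v)\V(v)^\beta\geq\kappa\|v\|^2$ for all $v\in H(\Omega\cap\{\rho>0\})$. There is $c_\beta>0$, depending only on $\beta$, such that if $r\in(0,1]$ and
\[
\int_{\{\rho>0\}}u^2\,dx\leq\min\Big\{\frac14,\ c_\beta\,\Lambda\eps\Big(\frac{\kappa}{1+\Lambda}\Big)^{1/\beta}r^{2+2/\beta}\Big\},
\]
then $u=0$ in $\{\rho>r\}$.
\end{lem}
\begin{proof}
Let $m(t):=\int_{\{\rho>t\}}u^2$ and $f_t:=\min\{(\rho-t)_+/l,1\}$, with $t\geq0$ and $0<l\leq1$. By \eqref{GS} and \eqref{cap},
\[
|\Omega\cap\{\rho>t+l\}|\leq\frac{4m(t)}{\Lambda\eps l^2},\qquad \E(uf_{t+l})\leq\frac{1+\Lambda}{l^2}\,m(t).
\]
The assumption on $\kappa$ and $\beta$, applied to $uf_{t+l}$, gives
\[
m(t+2l)\leq A\,l^{-2-2\beta}m(t)^{1+\beta},\qquad A:=\frac{1+\Lambda}{\kappa}\Big(\frac4{\Lambda\eps}\Big)^\beta.
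\]
Hence $m_j:=m(r-2^{-j}r)$ satisfies $m_{j+1}\leq Bb^jm_j^{1+\beta}$, with $b=2^{2+2\beta}$ and $B=A(4/r)^{2+2\beta}$. For a suitable $c_\beta$ we have $m_0\leq B^{-1/\beta}b^{-1/\beta^2}$. By induction $m_j\leq b^{-j/\beta}m_0$, and so $m(r)=0$.
\end{proof}

The choice $(\kappa,\beta)=(\Lambda,\eps)$ is always allowed. We use it with the gauge
\[
N(x):=\big(|x_1|^{2+2s}+(1+s)^2|x_2|^2\big)^{1/(2+2s)},
\]
which satisfies $|\nabla_GN|=(|x_1|/N)^s\leq1$ and $|\{N<r\}|=Cr^Q$. Taking $\rho=(N-R)_+$ with $R$ large shows that \emph{$u$ has compact support}. If $p\in\overline\Omega\cap\Sigma$, the conclusion of the lemma fails for $\rho=\min\{3r-N(\cdot-p),2r\}$. Hence $\int_{\{N(\cdot-p)<3r\}}u^2\geq cr^{Q+2}$ for small $r$. With a different $c>0$, this gives
\begin{equation}\label{nondeg}
\sup_{\{N(\cdot-p)<r\}}u\geq cr\qquad\text{for }p\in\overline\Omega\cap\Sigma\text{ and all small }r>0.
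\end{equation}

\begin{thm}\label{thm:ex}
Let $s>0$ and $V>0$. The minimum in \eqref{pb} is attained and equals $\Lambda V^{-2/Q}$. For every extremal $u$, the set $\delta_{V^{1/Q}}(\{u>0\})$ is a bounded connected minimizer. Every minimizer coincides with such a set up to a null set.
\end{thm}
\begin{proof}
By scaling we may assume $V=1$. By \eqref{Lambda}, $\lambda_1\geq\Lambda$ on all open sets of volume one. If $u$ is an extremal, then $\Omega=\{u>0\}$ is open and bounded, and $u\in H^1_{G,0}(\Omega)$ by \eqref{restr}. So $\lambda_1(\Omega)=\Lambda$. For a component $D$ of $\Omega$ we have $q(u\chi_D)=q(u,u\chi_D)=0$, and \eqref{FK} forces $|D|=1$. Thus $\Omega$ is connected.

Conversely, let $\Omega'$ be a minimizer. By Lemma \ref{lem:comp} it has a normalized first eigenfunction $u\geq0$. By \eqref{Lambda}, $\V(u)=1$. Hence $u$ is an extremal, and $\{u>0\}$ differs from $\Omega'$ by a null set.
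\end{proof}

We call the sets $\delta_{V^{1/Q}}(\{u>0\})$ the \emph{optimal domains} of volume $V$.

\subsection{The shape of the optimal domains}

\begin{prop}\label{prop:sym}
Let $u$ be an extremal. After a translation in $x_2$ we have $u=u^\sharp$. If $d_1\geq2$, there is a line through the origin of $\R^{d_1}$ such that $u$ is invariant under the orthogonal maps of $\R^{d_1}$ that fix this line pointwise.
\end{prop}
\begin{proof}
The function $u^\sharp$ is an extremal too. Therefore $\|\nabla_{x_1}u^\sharp\|=\|\nabla_{x_1}u\|$, and equality holds in Theorem \ref{thm:PS} for a.e.\ section. Let $\omega$ be the projection of $\Omega$ on $\R^{d_1}$, which is open and connected. For $x_1\in\omega$ let $b(x_1)$ be the barycenter of $u(x_1,\cdot)$; it is continuous in $x_1$.

For a.e.\ $x_1\in\omega$, the function $u^\sharp(x_1,\cdot)$ is analytic and nonconstant in the ball where it is positive, so its critical set in that ball is null. Theorem \ref{thm:PS} and continuity give
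\[
u(x_1,x_2)=u^\sharp(x_1,x_2-b(x_1))\qquad\text{in }\omega\times\R^{d_2}.
\]
Locally, $b(x_1)$ is then also the barycenter of $\Theta(u(x_1,\cdot))$ for a smooth $\Theta\geq0$ vanishing near zero. Hence $b$ is smooth in $\omega\setminus\{0\}$. For a.e.\ $x_1\in\omega$ the chain rule gives
\[
\int|\nabla_{x_1}u|^2\,dx_2=\int|\nabla_{x_1}u^\sharp|^2\,dx_2+\frac{|Db(x_1)|^2}{d_2}\int|\nabla_{x_2}u^\sharp|^2\,dx_2,
\]
because the mixed terms are odd in $x_2$. So $Db=0$ in $\omega\setminus\{0\}$, and $b$ is constant by continuity.

Now let $d_1\geq2$, and suppose that the hyperplane $\{x_1\cdot e=0\}$ bisects the volume of $\Omega$. The even extensions $u_\pm$ of the two halves of $u$ satisfy $\V(u_\pm)=1$ and $q(u_+)+q(u_-)=0$. By \eqref{FK} they are multiples of extremals. By analyticity, the set of points near which $u=u_+$ is open and closed in the connected set $\Omega\setminus\Sigma$. It is not empty, so $u=u_+$ in $\Omega$. Since $\V(u_+)=1$, we have $u=u_+$ everywhere. Thus $u$ is symmetric in the hyperplane.

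The function $e\mapsto|\Omega\cap\{x_1\cdot e>0\}|-\frac12$ is continuous and odd on the unit sphere, so it has a zero on every great circle. We can therefore choose successively $d_1-1$ orthonormal bisecting directions. The product of the corresponding reflections acts as minus the identity on their span $W$, so every direction in $W$ is bisecting. The reflections in these directions generate the orthogonal group of $W$.
\end{proof}

\begin{prop}\label{prop:dent}
Let $\Omega$ be an optimal domain and $e\in\R^{d_2}$ a unit vector. The maximum of $x_2\cdot e$ over $\overline\Omega$ is not attained on $\Sigma$.
\end{prop}
\begin{proof}
We may assume $\Omega=\{u>0\}$ with $u$ an extremal. Suppose that the maximum is attained at $p=(0,p_2)$. Then $\tau:=(p_2-x_2)\cdot e$ is positive in $\Omega$. Set
\[
S_r:=\{|x_1|<r,\ 0<\tau<r^{1+s}\},\qquad M(r):=\sup_{S_r}u,
\]
and, with $A:=(1+s)(2s+d_1)$,
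\[
h_r:=(A+1)\frac{\tau}{r^{1+s}}-A\frac{\tau^2}{r^{2+2s}}+\frac{|x_1|^{2+2s}}{r^{2+2s}}.
\]
Then $\Delta_Gh_r=0$. Moreover $h_r\geq0$ in $\overline{S_r}$, and $h_r\geq1$ on $\partial S_r\setminus\{\tau=0\}$. The function
\[
b:=M(r)h_r+\frac{\Lambda\|u\|_\infty}{2d_1}\big(r^2-|x_1|^2\big)
\]
satisfies $-\Delta_Gb\geq\Lambda u$ in $S_r$ and $b\geq u$ on $\partial S_r$. For $\eta>0$ the function $(u-b-\eta)_+\chi_{S_r}$ has compact support in $\Omega\cap S_r$. Testing \eqref{EL} and the inequality for $b$ with it shows that it vanishes. Hence $u\leq b$ in $S_r$, and
\[
M(\theta r)\leq(A+2)\theta^{1+s}M(r)+Cr^2\qquad\forall\theta\in(0,1).
\]
Since $s>0$, we can fix $\theta$ with $(A+2)\theta^s\leq\frac12$. Iterating, $M(\theta^j)/\theta^j\to0$. As $\Omega\cap\{N(\cdot-p)<r\}\subseteq S_r$, this contradicts \eqref{nondeg}.
\end{proof}

\begin{thm}\label{thm:shape}
Let $s>0$ and $V>0$. After a translation in $x_2$, every optimal domain has the form $\{|x_2|<\ell(x_1)\}$, where
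\[
\limsup_{x_1\to0}\ell(x_1)<\sup\ell,
\]
and $\ell$ is axially symmetric if $d_1\geq2$. No open set $\{|x_2|<\ell(x_1)\}$ with $\ell$ radial and nonincreasing solves \eqref{pb}. In particular,
\[
\min_{\Omega\text{ open},\ |\Omega|=V}\lambda_1(\Omega)<\min_{\Omega\in\mathcal A(V)}\lambda_1(\Omega).
\]
\end{thm}
\begin{proof}
The first statement follows from Propositions \ref{prop:sym} and \ref{prop:dent}. Open sets that differ by a null set have the same closure. Hence all solutions of \eqref{pb} are bounded and satisfy the conclusion of Proposition \ref{prop:dent}, which gives the second statement. By the main theorem of \cite{LuPrSt24}, the minimum over $\mathcal A(V)$ is attained by a product of two centered balls, and this is a set of the excluded type.
\end{proof}

\subsection{The difference of two extremals}\label{sec:diff}

In this subsection $u$ and $\tilde u$ are extremals, $\Omega=\{u>0\}$, and $D$ is a nonempty union of components of $\{u>\tilde u\}$. We set
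\[
w:=(u-\tilde u)\chi_D,\qquad g:=\frac wu\ \text{ in }\Omega,\qquad \Phi:=q(w).
\]
By \eqref{restr}, $g$ is admissible. Also $0\leq g\leq1$ and $\Phi\geq0$. The following upper bound for $\Phi$ is the basis of all that follows.

\begin{lem}\label{lem:exch}
The function $\tilde u$ vanishes at some point of $D$, and
\begin{equation}\label{key}
\Phi\leq\frac{40\Lambda}{Q}\int uw\,dx.
\end{equation}
\end{lem}
\begin{proof}
Let $a:=|D\cap\{\tilde u=0\}|\in[0,1]$ and $n:=\int_D(u^2-\tilde u^2)\in(0,1]$. The functions $u-w$ and $\tilde u+w$ are obtained by exchanging $u$ and $\tilde u$ on $D$. Hence
\[
\V(u-w)=1-a,\quad \V(\tilde u+w)=1+a,\quad \|u-w\|^2=1-n,\quad \|\tilde u+w\|^2=1+n,
\]
and $q(u-w)+q(\tilde u+w)=q(u)+q(\tilde u)=0$. By \eqref{EL}, $q(u-w)=\Phi$. We apply \eqref{FK} to both functions and use
\[
(1-a)^{-\eps}-1\geq\eps\Big(a+\frac{a^2}2\Big),\qquad 1-(1+a)^{-\eps}\leq\eps a.
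\]
The result is
\begin{equation}\label{two}
\Lambda\eps(1-n)\Big(a+\frac{a^2}2\Big)\leq\Phi\leq\Lambda\eps(1+n)a.
\end{equation}
(If $a=1$, then $n=1$ and the first inequality is trivial.)

If $a=0$, then $\Phi=0$, so $|D|=1$ by \eqref{FK}. Then $\tilde u$ vanishes a.e.\ outside $D$, and $\|\tilde u\|<\|u\|$, which is false. Thus $a>0$. Dividing \eqref{two} by $a$ we find $(1-n)a\leq4n$, and so $a\leq5n$. Hence $\Phi\leq10\Lambda\eps n$. Finally, $n=\int(u+\tilde u)w\leq2\int uw$.
\end{proof}

We now look for estimates in the opposite direction. They rest on the fact that the energy of $g$ is uniformly distributed over its levels.

\begin{lem}\label{lem:flux}
For every bounded Borel function $\psi$ on $[0,1]$,
\begin{equation}\label{flux}
\int_\Omega u^2|\nabla_Gg|^2\psi(g)\,dx=\Phi\int_0^1\psi(t)\,dt.
\end{equation}
For every admissible $F$ with $0\leq F\leq L$,
\begin{equation}\label{flux2}
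\int_\Omega u^2\,\nabla_Gg\cdot\nabla_GF\,dx\leq L\Phi.
\end{equation}
\end{lem}
\begin{proof}
Let $f$ be admissible and equal to zero wherever $g\in\{0,1\}$. Then $uf\in H(D\cap\{\tilde u>0\})$. By \eqref{GS}, and by \eqref{EL} for both extremals,
\begin{equation}\label{harm}
\int_\Omega u^2\,\nabla_Gg\cdot\nabla_Gf\,dx=q(w,uf)=q(u,uf)-q(\tilde u,uf)=0.
\end{equation}
Let $\nu$ be the image under $g$ of the measure $u^2|\nabla_Gg|^2dx$. Its mass is $\Phi$, and it has no atoms because $\nabla_Gg=0$ a.e.\ on each level set. Taking $f=\Theta(g)$ in \eqref{harm}, with $\Theta\in C_c^\infty(0,1)$, gives $\int\Theta'\,d\nu=0$. So $\nu=\Phi\,dt$, which is \eqref{flux}.

Next take $f=F\,\Theta_\eta(g)$, where $\Theta_\eta(t):=\min\{1,t/\eta,(1-t)/\eta\}$ and $0<\eta<\frac12$. By \eqref{harm} and \eqref{flux},
\[
\int_\Omega u^2\Theta_\eta(g)\nabla_Gg\cdot\nabla_GF\,dx=-\int_\Omega u^2F\,\Theta_\eta'(g)|\nabla_Gg|^2\,dx\leq L\Phi.
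\]
Letting $\eta\to0$ proves \eqref{flux2}.
\end{proof}

\begin{lem}\label{lem:level}
Assume that, for some $\gamma>0$,
\begin{equation}\label{gap}
q(v)\geq\gamma\|v\|^2\qquad\forall v\in H(D),
\end{equation}
and let $K:=8\max\{1/(\Lambda\eps),1/\gamma\}$. Then $\Phi>0$ and
\[
\int_{\{g>t\}}u^2\,dx\leq\Big(\frac{K\Phi}t\Big)^{1+\eps}\quad\forall t\in(0,1),\qquad \int w\,dx\leq(Q+1)K\Phi.
\]
\end{lem}
\begin{proof}
We have $\Phi\geq\gamma\|w\|^2>0$. We first claim that
\begin{equation}\label{weak}
|\{g>t\}|\leq\frac{K\Phi}{2t}\qquad\forall t\in(0,1).
\end{equation}
Since $|\Omega|=1$, we may assume $t>K\Phi/2$. For $f=\min\{g/t,1\}$, \eqref{GS} and \eqref{flux} give $q(uf)=\Phi/t$. By \eqref{gap}, $\|uf\|^2\leq\frac14$. So \eqref{weak} follows from \eqref{cap}.

Now take $f=\min\{(2g/t-1)_+,1\}$. Then $q(uf)=2\Phi/t$, and $\V(uf)\leq K\Phi/t$ by \eqref{weak}. Also $\E(uf)\leq(1+\Lambda/\gamma)q(uf)$ by \eqref{gap}. From \eqref{Lambda} we get
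\[
\int_{\{g>t\}}u^2\,dx\leq\|uf\|^2\leq\Big(\frac{K\Phi}t\Big)^{\eps}\Big(\frac1\Lambda+\frac1\gamma\Big)\frac{2\Phi}t\leq\Big(\frac{K\Phi}t\Big)^{1+\eps}.
\]
Combining this with \eqref{weak} through the Cauchy--Schwarz inequality,
\[
\int w\,dx=\int_0^1\!\!\int_{\{g>t\}}u\,dx\,dt\leq\int_0^\infty\min\Big\{1,\Big(\frac{K\Phi}t\Big)^{1+\frac\eps2}\Big\}\,dt=(Q+1)K\Phi.\qedhere
\]
\end{proof}

A first consequence is a substitute for the maximum principle in small domains.

\begin{prop}\label{prop:small}
There is $c_0>0$, depending only on $d_1$, $d_2$, $s$ and $\|u\|_\infty$, such that $|D|\geq c_0$.
\end{prop}
\begin{proof}
We may assume $|D|\leq2^{-1/\eps}$. By \eqref{FK}, condition \eqref{gap} then holds with $\gamma=\Lambda$, so that $K=4Q/\Lambda$. By Lemma \ref{lem:level},
\[
\int uw\,dx=\int_0^1\!\!\int_{\{g>t\}}u^2\,dx\,dt\leq K\Phi\int_0^\infty\min\big\{\|u\|_\infty^2|D|,\ \tau^{-1-\eps}\big\}\,d\tau.
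\]
By \eqref{key}, the last integral is at least $1/160$. On the other hand, it tends to zero with $|D|$.
\end{proof}

\subsection{The limit as $s\to+\infty$}

Let $\mu$ be the first Dirichlet eigenvalue of the Laplacian in the unit ball $B(0,1)\subseteq\R^{d_1}$. In this subsection $d_1,d_2$ are fixed and $s\geq1$. Constants depend neither on $s$ nor on the extremal, and all limits are uniform with respect to the extremal.

\begin{lem}\label{lem:large}
As $s\to+\infty$ we have $\Lambda\to\mu$ and $\log\|u\|_\infty=o(s)$. For each $R>1$ and all large $s$, every extremal $u$ vanishes in $\{|x_1|\geq R\}$.
\end{lem}
\begin{proof}
Let $r<1$, and let $\Omega_2$ be a ball with $|B(0,r)||\Omega_2|=1$. The product of the first Euclidean eigenfunctions of $B(0,r)$ and $\Omega_2$ shows that $\Lambda\leq\mu r^{-2}+C_rr^{2s}$. So $\Lambda$ is bounded and $\limsup\Lambda\leq\mu$.

Let $p=(p_1,p_2)$ with $|p_1|\geq\frac12$. By \eqref{sub}, the function
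\[
U(y):=u\Big(p_1+\frac{y_1}{4s},\ p_2+|p_1|^s\frac{y_2}{4s}\Big),\qquad |y|<1,
\]
satisfies $-\Delta_{y_1}U-a(y_1)\Delta_{y_2}U\leq\Lambda U$ weakly, with $\frac14\leq a\leq3$. The local bound for subsolutions of uniformly elliptic equations \cite[Thm.~8.17]{GiTr01} gives $U(0)^2\leq C\int_{|y|<1}U^2\,dy$. Since $\|u\|=1$, this means
\begin{equation}\label{decay}
u(p)\leq Cs^{d/2}|p_1|^{-sd_2/2}\qquad\text{if }|p_1|\geq\tfrac12.
\end{equation}

Fix $1<R'<R$. By \eqref{decay}, $t:=\sup_{\{|x_1|\geq R'\}}u$ tends to zero exponentially in $s$. The function $(u-t)_+$ vanishes for $|x_1|\geq R'$ and has norm at least $1-t$. Hence $\Lambda\geq\mu(1-t)^2/R'^2$ for large $s$. Since $R'$ can be taken arbitrarily close to one, $\Lambda\to\mu$.

We next apply Lemma \ref{lem:van} with $\rho=|x_1|-R'$ and $r=\min\{1,R-R'\}$. In $\{\rho>0\}$ we have $|\nabla_Gv|\geq|\nabla v|$. So we may take $\beta=2/d$ and let $\kappa$ be the Euclidean Faber--Krahn constant. The threshold in that lemma is then at least $c/s$, while $\int_{\{\rho>0\}}u^2\leq t^2$. Hence $u=0$ in $\{|x_1|\geq R\}$ for large $s$.

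Finally, fix $\frac12<r<r'<1$ and take $s$ so large that $\Lambda<\mu/r'^2$. Let $\phi(x_1)$ be the first Dirichlet eigenfunction of $B(0,r')$, normalized by $\phi=1$ on $\{|x_1|=r\}$. Set
\[
A:=\sup_{\{|x_1|\geq r\}}u,\qquad v:=(u-A\phi)_+\chi_{\{|x_1|<r\}}\in H(\Omega).
\]
By the Poincar\'e inequality in $B(0,r)$ and by \eqref{EL},
\[
\Big(\frac\mu{r^2}-\Lambda\Big)\|v\|^2\leq q(v)=-A\Big(\frac\mu{r'^2}-\Lambda\Big)\int\phi v\,dx\leq0.
\]
So $v=0$, and \eqref{decay} yields $1\leq\|u\|_\infty\leq C_{r,r'}s^{d/2}r^{-sd_2/2}$. Taking logarithms and then letting $r\to1$ completes the proof.
\end{proof}

\begin{prop}\label{prop:half}
There is $s_0=s_0(d_1,d_2)$ with the following property. If $s\geq s_0$ and $u,\tilde u$ are extremals, then every component of $\{u>\tilde u\}$ meets every hyperplane $\{x_1\cdot e=0\}$, where $e\in\R^{d_1}$ is a unit vector.
\end{prop}
\begin{proof}
By rotation invariance we may fix $e$. Choose $R>1$ so close to one that the closure of the half ball
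\[
P:=\{x_1\in\R^{d_1}:|x_1|<R,\ x_1\cdot e>0\}
\]
lies in a bounded domain $P'$ with $|P'|<|B(0,1)|$. By the Euclidean Faber--Krahn inequality, the first Dirichlet eigenvalue of $P'$ equals $\mu+2\gamma$ for some $\gamma>0$. Modifying a multiple of the first eigenfunction of $P'$ outside $\overline P$, we obtain $\phi\in C^\infty(\R^{d_1})$ with
\[
1\leq\phi\leq C,\qquad -\Delta\phi=(\mu+2\gamma)\phi\quad\text{in }P.
\]
None of these objects depends on $s$.

Suppose that a component $D$ of $\{u>\tilde u\}$ misses the hyperplane. Reflecting both extremals if necessary, we may assume $D\subseteq\{x_1\cdot e>0\}$. We use the notation of Section \ref{sec:diff}. By Lemma \ref{lem:large}, for large $s$ we have $D\subseteq P\times\R^{d_2}$ and $\mu/2\leq\Lambda\leq\mu+\gamma$. The Poincar\'e inequality in $P'$ gives \eqref{gap}. So, by Lemma \ref{lem:level},
\begin{equation}\label{L1}
\Phi>0,\qquad\int w\,dx\leq CQ^2\Phi.
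\end{equation}

We claim that $\int uw\,dx=o(s)\Phi$. Let $M:=\|u\|_\infty$, $\eta:=Q^{-2}$ and
\[
z:=\frac u\phi,\qquad F:=\log\frac{M+\eta}{z+\eta},\qquad \psi:=\frac{z^2}{z+\eta}\,g=\frac z{z+\eta}\,\frac w\phi.
\]
The function $F$ is admissible, with $0\leq F\leq L:=\log(1+MQ^2)$. The function $\psi$ is a bounded nonnegative element of $H(D)$. We subtract the identity $\int\nabla_G\phi\cdot\nabla_G(u\psi)=-\int u\psi\,\Delta\phi$ from \eqref{EL} tested with $\phi\psi$. This gives
\begin{equation}\label{ly1}
\int\phi^2\,\nabla_Gz\cdot\nabla_G\psi\,dx=\int(\Lambda\phi+\Delta\phi)u\psi\,dx\leq-\gamma\int\frac z{z+\eta}\,uw\,dx.
\end{equation}
On the other hand, $z^2/(z+\eta)$ is increasing in $z$. Hence, by \eqref{flux2},
\begin{equation}\label{ly2}
\begin{split}
\int\phi^2\,\nabla_Gz\cdot\nabla_G\psi\,dx&\geq\int_\Omega\frac{u^2}{z+\eta}\,\nabla_Gz\cdot\nabla_Gg\,dx\\
&=-\int_\Omega u^2\,\nabla_GF\cdot\nabla_Gg\,dx\geq-L\Phi.
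\end{split}
\end{equation}
Since $\eta u/(z+\eta)\leq\eta\phi\leq C\eta$, inequalities \eqref{L1}, \eqref{ly1} and \eqref{ly2} imply
\[
\int uw\,dx\leq\int\frac z{z+\eta}\,uw\,dx+C\eta\int w\,dx\leq\Big(\frac L\gamma+C\Big)\Phi.
\]
By Lemma \ref{lem:large}, $L=o(s)$, which proves the claim. Since $Q>s$ and $\Phi>0$, the claim contradicts \eqref{key} when $s$ is large.
\end{proof}

\subsection{Uniqueness of the minimum}

When $d_2=1$, Proposition \ref{prop:half} has a counterpart for the hyperplane $\{x_2=0\}$. It holds for every $s$.

\begin{lem}\label{lem:slide}
Let $d_2=1$ and $s>0$. If $u=u^\sharp$ and $\tilde u=\tilde u^\sharp$ are extremals, then every component $D$ of $\{u>\tilde u\}$ meets $\{x_2=0\}$.
\end{lem}
\begin{proof}
Otherwise we may assume $D\subseteq\{x_2>0\}$. For $t\geq0$ consider the extremal $u_t(x):=u(x_1,x_2+t)$ and the set $D_t:=D\cap\{u_t>\tilde u\}$. On $\overline D$, the function $u_t$ is nonincreasing in $t$, so the sets $D_t$ decrease. On $\partial D$ we have $u_t\leq u=\tilde u$, so $D_t$ is a union of components of $\{u_t>\tilde u\}$. By Proposition \ref{prop:small}, either $D_t$ is empty or $|D_t|\geq c_0$, with $c_0$ independent of $t$.

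The number $T:=\sup\{t:D_t\neq\emptyset\}$ is positive and finite, and $D_T=\emptyset$ by continuity. Therefore $Z:=\bigcap_{t<T}D_t$ has measure at least $c_0$, and $u_T=\tilde u$ on $Z$.

Fix $x_1\neq0$ such that the section of $Z$ over $x_1$ has positive length. The even functions $U:=u(x_1,\cdot)$ and $\tilde U:=\tilde u(x_1,\cdot)$ are analytic in the intervals $(-l,l)$ and $(-\tilde l,\tilde l)$ where they are positive. Every $y$ in the section satisfies $0<y\leq l-T$. With at most one exception, it also satisfies $\tilde U(y)=U(y+T)>0$. By analyticity,
\[
U(y+T)=\tilde U(y)\qquad\forall y\in(-\tilde l,\tilde l)\cap(-l-T,l-T),
\]
and this interval contains $0$. Thus, near $T>0$, the function $U$ is both monotone and symmetric about $T$. It is then constant near $T$, hence in $(-l,l)$. This is impossible, since $U$ is continuous and $U(l)=0$.
\end{proof}

We can now prove the main result.

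\begin{thm}\label{thm:main}
Let $V>0$ and $s\geq s_0(d_1,d_2)$.
\begin{itemize}
\item[i)] After a translation in $x_2$, every optimal domain has the form $\{|x_2|<\ell(|x_1|)\}$. No optimal domain is convex.
\item[ii)] If $d_1=d_2=1$, there is a bounded domain $\Omega^*\subseteq\R^2$ of area $V$ such that
\[
\lambda_1(\Omega^*)\leq\lambda_1(\Omega)\qquad\text{for every open }\Omega\subseteq\R^2\text{ with }|\Omega|=V.
\]
Equality holds only if $\Omega$ coincides, up to a null set, with a translate of $\Omega^*$ in the direction $x_2$.
\end{itemize}
\end{thm}
\begin{proof}
We may assume $V=1$. Let $u$ be an extremal and let $\tilde u$ be its reflection in a hyperplane $\{x_1\cdot e=0\}$. The two functions agree on the hyperplane, so $\{u>\tilde u\}$ is empty by Proposition \ref{prop:half}. They have the same norm, hence $u=\tilde u$. Thus $u$ is radial in $x_1$, and Proposition \ref{prop:sym} gives the stated form of $\Omega=\{u>0\}$. If $\Omega$ were convex, then $(x_1,x_2)\in\overline\Omega$ would imply $(0,x_2)\in\overline\Omega$, against Proposition \ref{prop:dent}. This proves i).

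By Theorem \ref{thm:ex} and Proposition \ref{prop:sym}, statement ii) reduces to showing that two extremals $u=u^\sharp$ and $\tilde u=\tilde u^\sharp$ coincide. By the first part, both are even in each variable. Suppose that they differ. As they have the same norm, there are a component $D_+$ of $\{u>\tilde u\}$ and a component $D_-$ of $\{\tilde u>u\}$.

By Proposition \ref{prop:half} and Lemma \ref{lem:slide}, each of $D_\pm$ meets both coordinate axes, and is therefore invariant under both reflections. Take a path in $D_\pm$ joining the two axes, and fold it into the closed first quadrant by $x\mapsto(|x_1|,|x_2|)$. The folded path and its three mirror images form a closed curve $\Gamma_\pm\subseteq D_\pm$ that passes through the origin or winds once around it. In either case,
\begin{equation}\label{wind}
\text{the origin is not in the unbounded component of }\R^2\setminus\Gamma_\pm.
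\end{equation}

By Lemma \ref{lem:exch}, $\tilde u$ vanishes at a point of $D_+$. Since $\tilde u=\tilde u^\sharp$, it vanishes on a vertical half-line issuing from that point. The union of $D_+$ and this half-line is connected, unbounded and disjoint from $D_-$. Hence $\Gamma_+$ lies in the unbounded component of $\R^2\setminus\Gamma_-$. In the same way, $\Gamma_-$ lies in the unbounded component of $\R^2\setminus\Gamma_+$.

Let $p$ be a point of $\Gamma_+\cup\Gamma_-$ closest to the origin, say $p\in\Gamma_+$. The segment from the origin to $p$ does not meet $\Gamma_-$. So the origin lies in the unbounded component of $\R^2\setminus\Gamma_-$, which contradicts \eqref{wind}.
\end{proof}

\begin{rem}
The test sets at the beginning of the proof of Lemma \ref{lem:large} are products. Hence, for fixed $V$, both minima in Theorem \ref{thm:shape} converge to $\mu$ as $s\to+\infty$. The product found in \cite{LuPrSt24} is thus optimal to leading order in this limit, although it is optimal for no value of $s$.
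\end{rem}

\section{An open problem}\label{sec:open}

The restriction $s\geq s_0$ enters Theorem \ref{thm:main} only through Proposition \ref{prop:half}. That proposition is false for $s=0$, as one sees by comparing a Euclidean ball not centered on $\Sigma$ with its mirror image. The restriction $d=2$ in the uniqueness statement comes from Lemma \ref{lem:slide} and from the final topological argument. We have not been able to remove either restriction.

\medskip
\noindent{\bf Question.} Is the optimal domain unique up to translations in $x_2$, and hence radial in both groups of variables, for every $s>0$ and all $d_1,d_2$?

\end{document}
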